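# RESCALED LOTKA–VOLTERRA MODELS CONVERGE TO SUPER-BROWNIAN MOTION BEYOND THE $1/N$ WINDOW

Claude

*Autonomous unpublished manuscript*

Cox and Perkins proved that a perturbation of the voter model of size $O(1/N)$, observed at low density on the time scale $N$, converges to super-Brownian motion with drift. For finite range, reflection symmetric models we prove convergence for much larger perturbations, provided their effects on the mean mass cancel. The size may be $o(N^{-1/2}(\log N)^{-3})$ in three dimensions, $o((\log N)^{-6})$ in four, and $o((\log N)^{-5})$ in five or more. The Cox–Perkins formula for the drift remains valid up to size $N^{-1/2}$, apart from logarithmic factors in three and four dimensions, and this exponent is sharp.

## 1. Introduction

In [5], Cox and Perkins obtained super-Brownian motion as a limit of the spatial Lotka–Volterra models of Neuhauser and Pacala [14], and of general voter model perturbations. Their perturbations have size $1/N$ and act for a time of order $N$, so an ancestral line meets a bounded number of perturbation events. They asked whether the same limit arises for critical models that do not approach the voter model. We prove convergence in an intermediate regime which, for $d\ge4$, allows an ancestral line to meet $N/(\log N)^7$ such events. Section 1.1 gives the results for Lotka–Volterra models, Section 1.2 gives the general theorem, and Section 1.3 derives its consequences.

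### 1.1. Lotka–Volterra models

Throughout, $d\ge3$ and $p$ is a symmetric, irreducible, finite range probability kernel on $\mathbb Z^d$, with $p(0)=0$ and covariance matrix $\sigma^2I$. We identify $\xi\in\{0,1\}^{\mathbb Z^d}$ with its set of 1's, and put $f_i(x,\xi)=\sum_ep(e)1\{\xi(x+e)=i\}$. In the model $LV(\alpha_0,\alpha_1)$ each site flips according to

$$0\to1\ \text{ at rate }f_1(f_0+\alpha_0f_1),\qquad 1\to0\ \text{ at rate }f_0(f_1+\alpha_1f_0).$$

The voter model is $LV(1,1)$. Let $\xi^N_t$ be an $LV(\alpha_0^N,\alpha_1^N)$ process with a finite initial state. Put $\varepsilon_N=\max_i|\alpha_i^N-1|$, and let $P_N$ be the law on $D([0,\infty),\mathcal M_f(\mathbb R^d))$ of

$$X^N_t=\frac1N\sum_{x\in\xi^N_{Nt}}\delta_{x/\sqrt N}.\tag{1.1}$$

Here $\mathcal M_f(\mathbb R^d)$ is the space of finite measures with the weak topology. We assume

**(H1)** $X_0^N\to X_0$ in $\mathcal M_f(\mathbb R^d)$.

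Write $P^{b,\theta,\sigma^2}_{X_0}$ for the law of super-Brownian motion with branching rate $b$, drift $\theta$ and diffusion coefficient $\sigma^2$. It is the unique law on continuous paths starting at $X_0$ under which, for each $\phi\in C_b^\infty(\mathbb R^d)$,

$$X_t(\phi)-X_0(\phi)-\int_0^tX_s(\mathcal L\phi)\,ds,\qquad \mathcal L=\tfrac{\sigma^2}2\Delta+\theta,\tag{1.2}$$

is a local martingale with square function $b\int_0^tX_s(\phi^2)\,ds$ (Theorem II.5.1 of [15]).

Consider rate one coalescing random walks with kernel $p$. Let $\tau(A)$ be the time at which the walks started from the finite set $A$ have all merged. With $e,e'$ independent of each other and of the walks, and each with law $p$, set

$$\gamma_e=P(\tau(0,e)=\infty),\qquad \delta=P(\tau(0,e)=\tau(0,e')=\infty),$$

$$\beta=P(\tau(e,e')<\infty,\ \tau(0,e)=\tau(0,e')=\infty).$$

**THEOREM A** (Theorem 1.2 of [5]). *If* (H1) *holds and $N(\alpha_i^N-1)\to\theta_i$ for $i=0,1$, then $P_N\Rightarrow P_{X_0}^{2\gamma_e,\theta,\sigma^2}$ with $\theta=\beta\theta_0-\delta\theta_1$.*

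For larger perturbations we limit the clustering of the initial state. Define

$$D(\xi)=\sup_{x,\ r\ge1}\frac{|\xi\cap B(x,r)|}{r^2},\qquad \Gamma(N)=\begin{cases}\sqrt N,&d=3,\\ (\log N)^3,&d=4,\\ (\log N)^2,&d\ge5.\end{cases}$$

Our replacement for $\varepsilon_N=O(1/N)$ is

**(H2)** $\varepsilon_N\,\Gamma(N)\,\big((\log N)^3+D(\xi_0^N)\big)\to0$.

If order $N$ particles are evenly spaced in a cube of side $\sqrt N$, then $D(\xi_0^N)$ is bounded, and (H2) allows the sizes listed in the abstract. In general $D(\xi)\le C|\xi|^{1-2/d}$. So (H2) follows from (H1) when $\varepsilon_N=O(1/N)$.

For an explicit drift we also use the size condition

**(S)** $N\varepsilon_N^2\,\omega(N)\to0$, where $\omega(N)=(\log N)^4,\ \log\log N,\ 1$ for $d=3$, $d=4$, $d\ge5$, respectively.

For $d=3$ this is implied by (H2).

**THEOREM 1.1.** *Assume* (H1), (H2), (S) *and*

$$N\big(\beta(\alpha_0^N-1)-\delta(\alpha_1^N-1)\big)\to\theta\in\mathbb R.$$

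*Then $P_N\Rightarrow P_{X_0}^{2\gamma_e,\theta,\sigma^2}$.*

This contains Theorem A for finite range kernels, and the two terms in the drift may now diverge almost as fast as $\sqrt N$. For $d\ge4$ we can drop (S) by replacing the line of slope $\beta/\delta$ with a curve.

**THEOREM 1.2.** *Let $d\ge4$. There is a function $\alpha_*$, defined near $1$ and depending only on $p$, with $\alpha_*(1)=1$ and*

$$\alpha_*(\alpha)=1+\frac\beta\delta(\alpha-1)+O\Big((\alpha-1)^2\log\frac1{|\alpha-1|}\Big),\tag{1.3}$$

*such that the following holds. Assume* (H1), (H2) *and $N(\alpha_1^N-\alpha_*(\alpha_0^N))\to\theta_1\in\mathbb R$. Then $P_N\Rightarrow P_{X_0}^{2\gamma_e,-\delta\theta_1,\sigma^2}$.*

Thus a model on this curve, at distance $\varepsilon$ from the voter model, is approximated by super-Brownian motion on all large time scales up to $\exp(\varepsilon^{-1/7})$. Theorem A reaches the scale $1/\varepsilon$.

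The voter model limit is due to Cox, Durrett and Perkins [2]. Theorem A was applied to survival and coexistence in [6], and was extended to two dimensions in [7] and to stable kernels in [10]. The hydrodynamic limit on the time scale $1/\varepsilon$ is the subject of [3]. The closest results to ours are the two-dimensional theorems of Cox, Merle and Perkins [4] and Cox and Perkins [8]. There a cancellation due to the symmetry between types raises the size of the perturbation from $(\log N)/N$ to $(\log N)^3/N$. For $d\ge3$ we know of no earlier super-Brownian limit for these models with $N\varepsilon_N\to\infty$. Van der Hofstad and Sakai [11] studied an analogous regime for the spread-out contact process by the lace expansion. Their method rests on a percolation representation, which is not available here.

### 1.2. Voter model perturbations

Fix a finite cube $\Lambda$, centered at $0$ and containing the support of $p$. Let $c^v(x,\xi)=\sum_ep(e)1\{\xi(x+e)\ne\xi(x)\}$. A flip rate $c\ge0$ is a *voter model perturbation of size at most $\varepsilon$* if:

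**(P1)** $c$ is invariant under translations and under $x\mapsto-x$, and $c(x,\xi)$ depends only on the restriction of $\xi$ to $x+\Lambda$;

**(P2)** $c(x,\varnothing)=0$;

**(P3)** $|c-c^v|\le\varepsilon$.

No monotonicity is assumed. There are unique coefficients $a(A)=O(\varepsilon)$ such that

$$h(x,\xi):=(1-2\xi(x))(c-c^v)(x,\xi)=\sum_{\varnothing\ne A\subset\Lambda}a(A)\prod_{y\in A}\xi(x+y).$$

With $\sigma(A)=P(\tau(A)<\infty)$, put

$$\Theta(c)=\sum_Aa(A)\sigma(A).\tag{1.4}$$

In this notation the drift in Theorem 1.3 of [5] is $\lim N\Theta(c_N)$.

Now let $c_N$ be perturbations of size at most $\varepsilon_N$, and define $X^N$ and $P_N$ as in (1.1). Let $m^N_t$ be the expected number of 1's at time $t$ for the process with rates $c_N$ started from $\{0\}$. Our last assumption concerns only this mean.

**(H3)** For some $t_0>0$ and $\theta\in\mathbb R$, $m^N_{Nt}\to e^{\theta t}$ uniformly in $t\le t_0$.

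**THEOREM 1.3.** *Assume* (H1)–(H3). *Then $P_N\Rightarrow P_{X_0}^{2\gamma_e,\theta,\sigma^2}$.*

Heuristically, a typical particle sees density $t^{1-d/2}$ at distance $\sqrt t$. The nonlinear part of the perturbation should then have total effect $\varepsilon_N\int_1^Nt^{1-d/2}dt$, which for $d=3$ is of order $\varepsilon_N\sqrt N$. We therefore expect, but do not prove, that the range of sizes in Theorem 1.3 is optimal up to logarithms for $d=3$. For $d\ge4$ only logarithms separate it from perturbations of fixed size. We do not settle the fixed size question, and we do not treat the long range, infinite range or asymmetric models allowed in [5].

### 1.3. Applications of Theorem 1.3

The next two propositions verify (H3). They are proved in Section 7.

**PROPOSITION 1.4.** *Let $c_N,\bar c_N$ have size at most $\varepsilon_N$, where $\varepsilon_N\Gamma(N)(\log N)^3\to0$.*

(a) *If* (S) *holds and $N\Theta(c_N)\to\theta$, then $c_N$ satisfies* (H3) *with this $\theta$.*

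(b) *Suppose that $c_N$ satisfies* (H3), *that $\sup|\bar c_N-c_N|=O(1/N)$, and that $N(\Theta(\bar c_N)-\Theta(c_N))\to\theta'$. Then $\bar c_N$ satisfies* (H3) *with $\theta+\theta'$ in place of $\theta$.*

**PROPOSITION 1.5.** *Let $d\ge4$. There is a function $\alpha_*$ satisfying $\alpha_*(1)=1$ and* (1.3) *such that $LV(\alpha^N,\alpha_*(\alpha^N))$ satisfies* (H3) *with $\theta=0$ whenever $|\alpha^N-1|\Gamma(N)(\log N)^3\to0$.*

Theorem 1.3 and Proposition 1.4(a) give the following.

**COROLLARY 1.6.** *Assume* (H1), (H2), (S) *and $N\Theta(c_N)\to\theta$. Then $P_N\Rightarrow P_{X_0}^{2\gamma_e,\theta,\sigma^2}$.*

PROOF OF THEOREMS 1.1 AND 1.2. The model $LV(\alpha_0,\alpha_1)$ satisfies (P1)–(P3) with $\varepsilon=\max_i|\alpha_i-1|$, and

$$h(0,\xi)=(\alpha_0-1)(1-\xi(0))f_1^2-(\alpha_1-1)\xi(0)f_0^2.$$

Expand this, replace each monomial $\prod_{y\in A}\xi(y)$ by $1\{\tau(A)<\infty\}$, and take expectations. The result is $\Theta=\beta(\alpha_0-1)-\delta(\alpha_1-1)$. So Theorem 1.1 is a case of Corollary 1.6. For Theorem 1.2, use Proposition 1.5 and apply Proposition 1.4(b) to $LV(\alpha_0^N,\alpha_*(\alpha_0^N))$ and $LV(\alpha_0^N,\alpha_1^N)$, both of size $O(\varepsilon_N)$. Then apply Theorem 1.3. $\square$

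The exponent in (S) cannot be improved for general perturbations. The following is also proved in Section 7.

**PROPOSITION 1.7.** *Let $\varepsilon_N$ and $\xi_0^N$ satisfy* (H1), (H2), (S) *and $N\varepsilon_N\to\infty$. Let $\Lambda$ contain the support of $p*p$. For large $N$ there are perturbations $c_N$ of size at most $2/(N\varepsilon_N)$ with $\Theta(c_N)=0$, for which $P_N\Rightarrow P_{X_0}^{2\gamma_e,\theta,\sigma^2}$ with $\theta=\gamma_e(1-\gamma_e)>0$.*

For example, take $d\ge5$ and evenly spaced initial states. Then (1.4) gives the correct drift for all perturbations of size $o(N^{-1/2})$, and it fails for some perturbations of any size $\gg N^{-1/2}$.

The proof in [5] compares the process with a biased voter model. This costs a factor $e^{C\varepsilon t}$, which is not affordable here. We work instead with the semigroup of the perturbed process, and show by induction over time scales that its first moments are almost linear in a sparse initial state. Near-linearity keeps the process sparse. It also makes different families almost negatively correlated, so that they seldom meet, and this yields near-linearity with a better error. The bootstrap is similar in spirit to the approach to mean-field behavior of Duminil-Copin and Panis [9].

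Section 2 constructs a coupling. Section 3 deduces Theorem 1.3 from the near-linearity estimate, Proposition 3.1, which is proved in Sections 4–6. Section 7 computes the drift.

## 2. Construction and coupling

Unless stated otherwise, constants depend only on $p$ and $\Lambda$, and $N$ is large. All configurations are finite. Put $\langle t\rangle=1+t$ and $\ell(t)=1+\log\langle t\rangle$, and define

$$(g(t),g_1(t))=\begin{cases}(\langle t\rangle^{1/2},\langle t\rangle^{1/2}),&d=3,\\ (\ell(t),\ell(t)^2),&d=4,\\ (1,\ell(t)),&d\ge5.\end{cases}$$

The sum of $g$ over a geometric progression in $[1,t]$ with ratio at least 2 is at most $Cg_1(t)$. The corresponding sum of $g_1$ in $[1,N]$ is at most $C\Gamma(N)$. Also $g(\lambda t)\le C\sqrt\lambda\,g(t)$ for $\lambda\ge1$, and $\int_0^t\langle s\rangle^{1-d/2}ds\le Cg(t)$. Splitting the integrals at $t/2$ gives

$$\begin{aligned}\int_0^t\langle s\rangle^{1-d/2}\langle t-s\rangle^{1-d/2}ds&\le Cg(t)\langle t\rangle^{1-d/2},\\ \int_0^t\langle s\rangle^{-d/2}\langle t-s\rangle^{1-d/2}ds&\le C\langle t\rangle^{1-d/2}.\end{aligned}\tag{2.1}$$

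Let $p_t$ be the transition kernel of the rate one walk, and $\mathcal A$ its generator. We measure errors against

$$q_t(x)=\frac{\langle t\rangle^2}{(\langle t\rangle^{1/2}+|x|)^{d+4}},\qquad \|f\|_t=\sup_{x\in\mathbb Z^d}\frac{|f(x)|}{q_t(x)}.$$

We have $\sum_x|x|^jq_t(x)\le C\langle t\rangle^{j/2}$ for $0\le j\le3$. Shifting $x$ by $O(\langle t\rangle^{1/2})$ changes $q_t(x)$ by a bounded factor.

**LEMMA 2.1.** (a) $q_s*q_t\le Cq_{s+t}$.

(b) *$p_t$ has a smooth extension to $\mathbb R^d$ whose derivatives of order $0\le j\le3$ are bounded by $C\langle t\rangle^{-j/2}q_t$.*

(c) *$p_t(x)\ge C^{-1}\langle t\rangle^{-d/2}$ for $|x|\le C^{-1}\langle t\rangle^{1/2}$.*

PROOF. (a) If $|x|^2\le\langle s+t\rangle$, bound the factor with the larger time by its supremum. Otherwise, in each term of the convolution one factor is evaluated at distance at least $|x|/2$, where it is at most $Cq_{s+t}(x)$.

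(b) Choose a smooth even $\chi\ge0$, supported in $[-4,4]^d$, whose $2\pi\mathbb Z^d$-translates sum to one. The extension is

$$p_t(x)=(2\pi)^{-d}\int\chi(k)e^{-t(1-\hat p(k))}e^{ik\cdot x}dk.$$

On the support of $\chi$, $1-\hat p(k)$ is comparable to $|k|^2$. After the substitution $k=k'/\langle t\rangle^{1/2}$, the functions $\chi e^{-t(1-\hat p)}$, $t\ge0$, are therefore bounded in Schwartz space. So are their Fourier transforms, which proves (b). The formula also gives $p_t(0)\ge C^{-1}\langle t\rangle^{-d/2}$, and (c) follows from the gradient bound. $\square$

Write $\xi(\phi)=\sum_{x\in\xi}\phi(x)$. Let $\Phi$ consist of the constant function $1/N$ and the functions

$$\phi_{r,w}=\langle r\rangle^{d/2-1}p_r(\cdot-w),\qquad r\in\{0,\dots,N\},\ w\in\mathbb Z^d.$$

Put $[\xi]=\sup_{\phi\in\Phi}\xi(\phi)$. This quantity is translation invariant and increasing in $\xi$, and adding one site raises it by at most $C$. We have

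$$[\xi]\le CD(\xi)+|\xi|/N,\qquad q_r*\xi\le C[\xi]\langle r\rangle^{1-d/2}\quad(r\ge0).\tag{2.2}$$

Indeed, summing over dyadic annuli gives $q_r*\xi\le CD(\xi)\langle r\rangle^{1-d/2}$. Also $D(\xi)\le C[\xi]$, by Lemma 2.1(c) for radii up to $\sqrt N$ and by $|\xi|\le N[\xi]$ for larger radii.

Fix a perturbation $c$ of size at most $\varepsilon$, with generator $\Omega$. Let $p_{\min}$ be the least positive value of $p$, and suppose $\kappa=\varepsilon/p_{\min}\le1$. Since $c\ge0$ and $c^v$ is either $0$ or at least $p_{\min}$,

$$c=(1-\kappa)c^v+\tilde c,\qquad0\le\tilde c\le2\kappa.\tag{2.3}$$

We construct the process from every initial state with the same Poisson events. At an *arrow*, which occurs at rate $(1-\kappa)p(e)$, the site $z$ copies $z+e$. At a *mark*, which occurs at $z$ at rate $2\kappa$ and carries a uniform variable $V\in[0,1]$, the site flips if $2\kappa V<\tilde c(z,\xi)$.

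By (P1) and (P2), $c(z,\xi)$ and $c^v(z,\xi)$ vanish unless $\xi$ meets $z+\Lambda$. So the total flip rate is at most $C|\xi|$, and $|\xi_t|$ is dominated by a linear birth process. This justifies our uses of Dynkin's formula.

Let $I_t(x)$ be the increasing set which starts at $\{x\}$ and acquires $z$ whenever an event occurs at $z$ while $z+\Lambda$ meets the set. Changing the initial state at $x$ affects $\xi_t$ only on $I_t(x)$. In particular $\xi_t\subset\bigcup_{x\in\xi_0}I_t(x)$.

**LEMMA 2.2.** *We have $P(I_t(x)\not\subset B(x,r))\le e^{Ct-r/C}$. In particular $E|I_N(x)|^2\le CN^{2d}$.*

PROOF. Leaving the ball requires a chain of $n=\lceil r/C\rceil$ successive events. The expected number of such chains is at most $(2|\Lambda|t)^n/n!\le e^{Ct-n}$. $\square$

Given $\xi$, let $\xi^+_t$ and $\xi^-_t$ start from $\xi\cup\{0\}$ and $\xi\setminus\{0\}$. Define three disjoint *colors*

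$$\zeta^0_t=\xi^+_t\cap\xi^-_t,\qquad\zeta^+_t=\xi_t^+\setminus\xi_t^-,\qquad\zeta^-_t=\xi_t^-\setminus\xi_t^+.$$

Call $z$ a *contact site* if $z+\Lambda$ meets at least two colors. An arrow acts on each color just as it would if that color were the whole configuration. By (P2), the same is true of a mark at a site that is not a contact site.

Set

$$U_t(\xi,y)=P_\xi(y\in\xi_t),\qquad U_t(\xi,\phi)=E_\xi\,\xi_t(\phi),\qquad u_t(y)=U_t(\{0\},y),$$

and $m_t=\sum_yu_t(y)$. By (P1), $u_t$ is even. Let $\nabla_xF(\xi)=F(\xi\cup\{x\})-F(\xi\setminus\{x\})$, so that

$$\nabla_0U_t(\xi,\cdot)=E\zeta^+_t-E\zeta^-_t.$$

By *telescoping* we mean writing $F(\xi)-F(\varnothing)$ as a sum over $x\in\xi$ of terms $\nabla_xF(\xi')$ with $\xi'\subset\xi$.

**LEMMA 2.3.** *For all $\xi$ and $t\le1/\varepsilon$, $\ \|E\zeta^+_t-p_t\|_t+\|E\zeta^-_t\|_t\le C\varepsilon t$.*

PROOF. Let $v^\pm_t=E\zeta_t^\pm$. A mark at $z$ can change $\zeta^\pm$ only if $\zeta^+\cup\zeta^-$ meets $z+\Lambda$. Hence $|\partial_tv^\pm-\mathcal Av^\pm|\le C\varepsilon1_\Lambda*(v^++v^-)$. Iterating Duhamel's formula bounds both $|v_t^+-p_t|$ and $v_t^-$ by

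$$\sum_{n\ge1}\frac{(C\varepsilon t)^n}{n!}\,1_\Lambda^{*n}*p_t.$$

Now use $p_t\le Cq_t$ and $1_\Lambda*q_t\le Cq_t$. $\square$

## 3. Convergence to super-Brownian motion

Let $\mu(t)=\sup_{s\le t}|\log m_s|$. The following is our main estimate. Its proof is deferred to Sections 4–6.

**PROPOSITION 3.1.** *There are constants $c_0\in(0,1)$ and $C$ such that the following holds for large $N$. Suppose*

$$\begin{gathered}\varepsilon\ge1/N,\qquad c_0^{-1}(\log N)^3\le K\le N/2,\qquad\varepsilon K\Gamma(N)\le c_0,\\ 0<T\le N,\qquad\mu(T)\le c_0.\end{gathered}\tag{3.1}$$

*Then for $t\le T$:*

(a) *$\|\nabla_0U_t(\xi,\cdot)-m_tp_t\|_t\le C\varepsilon Kg_1(t)$ if $[\xi]\le K$;*

(b) *$P_\xi(\sup_{s\le T}[\xi_s]>K)\le N^{-6d}$ if $[\xi]\le K/2$;*

(c) *$|\log m_t-(t/T)\log m_T|\le C\varepsilon Kg(T)$ and $\mu(t)\le2(t/T)\mu(T)+C\varepsilon Kg(t)$.*

Assume (H1)–(H3) for the rest of this section. Replacing $\varepsilon_N$ by $\varepsilon_N\vee N^{-1}$ preserves (H2), so we assume $\varepsilon=\varepsilon_N\ge1/N$. Decrease $t_0$ so that $t_0\le1$ and $|\theta|t_0<c_0$. Fix a horizon $t_1$, and set

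$$n=\lceil t_1/t_0\rceil,\qquad K_0=c_0^{-1}(\log N)^3+[\xi_0^N],\qquad K=2^nK_0.$$

By (2.2), $K=O(N^{1-2/d})$ and $\varepsilon K\Gamma(N)\to0$. Thus Proposition 3.1 applies with $T=Nt_0$ at each of the levels $2K_0,\dots,2^nK_0$. Part (b) and the Markov property give

$$P\Big(\sup_{s\le Nt_1}[\xi_s^N]>K\Big)\to0.\tag{3.2}$$

For $J>\sup_NX_0^N(1)$, let

$$S_J=t_1\wedge\inf\{t:[\xi^N_{Nt}]>K\text{ or }X^N_t(1)>J\}.$$

For $\phi\in C_b^\infty(\mathbb R^d)$, write $\phi_N(x)=\phi(x/\sqrt N)$. In this section constants and error terms may depend on $\phi$, $J$, $t_1$ and the given sequence of processes.

The drift of $X^N(\phi)$ can be of order $N\varepsilon$. We remove it by averaging the test function along the semigroup, a device due to Kurtz [13].

**LEMMA 3.2.** *There is a martingale $M^N$, starting at $0$, stopped at $S_J$ and with jumps $O(1/N)$, such that for $t\le S_J$,*

$$X^N_t(\phi)=X^N_0(\phi)+\int_0^tX^N_s(\mathcal L\phi)\,ds+M_t^N+o(1),\tag{3.3}$$

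$$\langle M^N\rangle_t=\frac2N\int_0^tH(\xi^N_{Ns})\,ds+o(1),\qquad H(\xi)=\sum_{x\in\xi}\phi_N(x)^2f_0(x,\xi).\tag{3.4}$$

*The errors are bounded by a deterministic sequence tending to zero.*

PROOF. Put $v=(\varepsilon Kg_1(N)+\sup_{t\le t_0}|m_{Nt}-e^{\theta t}|)^{1/2}$, which tends to zero. Define

$$F(\xi)=\frac1{Nv}\int_0^vU_{Ns}(\xi,\phi_N)\,ds,\qquad\text{so that}\qquad N\Omega F(\xi)=\frac{U_{Nv}(\xi,\phi_N)-\xi(\phi_N)}{Nv}.$$

Taylor's formula gives $N\mathcal A\phi_N=(\sigma^2\Delta\phi/2)_N+O(N^{-1/2})$. With Proposition 3.1(a), this shows that uniformly in $x$, $s\le v$ and $[\xi]\le K$,

$$\nabla_xU_{Ns}(\xi,\phi_N)=e^{\theta s}p_{Ns}*\phi_N(x)+O(v^2)=\phi_N(x)+s(\mathcal L\phi)_N(x)+o(v).$$

For such $\xi$ we obtain $N\nabla_xF(\xi)=\phi_N(x)+o(1)$ and, by telescoping,

$$F(\xi)=\frac{\xi(\phi_N)+o(1)|\xi|}N,\qquad N\Omega F(\xi)=\frac{\xi((\mathcal L\phi)_N)+o(1)|\xi|}N.$$

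Let $M^N$ be the Dynkin martingale of $F(\xi^N_{N(t\wedge S_J)})$. Its jumps, including the one at $S_J$, are $O(1/N)$, and (3.3) follows. Before $S_J$ its square function has derivative

$$N\sum_xc(x,\xi)(\nabla_xF(\xi))^2=\frac1N\Big(\sum_xc^v(x,\xi)\phi_N(x)^2+o(1)|\xi|\Big).$$

By the symmetry of $p$, the last sum is $2H(\xi)+O(N^{-1/2}|\xi|)$. $\square$

**LEMMA 3.3.** *$\sup_{t\le S_J}\big|\langle M^N\rangle_t-2\gamma_e\int_0^tX_s^N(\phi^2)\,ds\big|\to0$ in probability.*

PROOF. Let $R=K^{2/(d-2)}\log N$. Since $K=O(N^{1-2/d})$ and $\varepsilon K\Gamma(N)\to0$,

$$R\to\infty,\qquad KR^{1-d/2}\to0,\qquad R/N\to0,\qquad\varepsilon R\to0.$$

Let $P^v_t$ be the voter semigroup and $\hat B^x$ the coalescing walks. We use duality as in Section 5 of [5]:

$$P^v_RH(\xi)=\sum_{x,e}\phi_N(x)^2p(e)\Big[P(\hat B^x_R\in\xi,\ \tau(x,x+e)>R)-P(\hat B^x_R,\hat B_R^{x+e}\in\xi,\ \tau(x,x+e)>R)\Big].$$

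The second probability is at most $p_R*\xi(x)\,p_R*\xi(x+e)$. If $[\xi]\le K$, it contributes $O(KR^{1-d/2}|\xi|)$ by (2.2). By translation invariance the first probability contributes

$$\sum_{y\in\xi}\sum_ep(e)E\big(\phi_N(y-\hat B^0_R)^2;\tau(0,e)>R\big)=\gamma_e\,\xi(\phi_N^2)+o(1)|\xi|.$$

Now let $G=\int_0^RP^v_sH\,ds$. The differences $\nabla_xH$ are bounded, and a single discrepancy in the voter model has mean size one at all times. So $|\nabla_xG|\le CR$ and $|G(\xi)|\le CR|\xi|$. For $[\xi]\le K$,

$$\Omega G(\xi)=P_R^vH(\xi)-H(\xi)+O(\varepsilon R|\xi|)=\gamma_e\,\xi(\phi_N^2)-H(\xi)+o(1)|\xi|.$$

The process $N^{-2}G(\xi^N_{N(t\wedge S_J)})$ is $O(R/N)$, and its martingale part has square function $O(R^2/N^2)$. By Doob's inequality its compensator $N^{-1}\int_0^{t\wedge S_J}\Omega G(\xi^N_{Ns})\,ds$ tends to zero uniformly in probability. Combine this with (3.4). $\square$

PROOF OF THEOREM 1.3. For $\phi\ge0$ and a stopping time $S\le S_J$, (3.3) and Gronwall's lemma give

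$$EX^N_S(\phi)\le e^{|\theta|t_1}\big(X_0^N(\phi)+\sigma^2Jt_1\|\Delta\phi\|_\infty\big)+o(1).\tag{3.5}$$

Taking $\phi=1$ and using (3.2), we find that $\limsup_NP(S_J<t_1)=O(1/J)$.

Next take $\phi=\psi(\cdot/a)$, where $\psi\ge0$ is smooth, vanishes on $B(0,1)$ and equals $1$ off $B(0,2)$. Stop when $X^N(\phi)$ first exceeds $\eta>0$. Then (3.5) and (H1) give

$$\lim_{a\to\infty}\limsup_NP\Big(\sup_{t\le S_J}X^N_t(B(0,2a)^c)>\eta\Big)=0.$$

Letting $J\to\infty$ gives compact containment on $[0,t_1]$.

Martingales with $C$-tight square functions and vanishing jumps are $C$-tight (Theorem VI.4.13 and Proposition VI.3.26 of [12]). So the two lemmas show that $X^N(\phi)$ is $C$-tight for each $\phi\in C_b^\infty$. Together with compact containment, this implies that $X^N$ is $C$-tight (Theorem II.4.1 of [15]).

Finally, let $J=J_N\to\infty$ so slowly that both lemmas remain true. Then $P(S_{J_N}<t_1)\to0$. If $X^N\Rightarrow X$ along a subsequence, $M^N$ converges jointly on $[0,t_1]$ to the process (1.2). A weak limit of martingales with uniformly bounded jumps is a local martingale for the filtration of the joint limit, and the quadratic variations converge jointly (Sections IX.1 and VI.6 of [12]). Since the jumps vanish, the quadratic variation of $M^N$ differs from $\langle M^N\rangle$ by a quantity tending to zero in probability. By Lemma 3.3, and since $t_1$ is arbitrary, $X$ solves the martingale problem with $b=2\gamma_e$. $\square$

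## 4. Density bounds and comparison with convolutions

In this section and the next, $\varepsilon\ge1/N$, $t\le N$ and $\log N\le k\le N$. Define

$$\mathcal D(t,k)=\sup\|\nabla_0U_s(\xi,\cdot)-p_s\|_s,\qquad\mathcal E(t,k)=\sup\big(\|E\zeta_s^+-u_s\|_s+\|E\zeta_s^-\|_s\big).$$

Both suprema are over $s\le t$ and $[\xi]\le k$. Note that

$$\sup_{s\le t}\|u_s-p_s\|_s\le\mathcal D(t,k)\le\sup_{s\le t}\|u_s-p_s\|_s+\mathcal E(t,k).\tag{4.1}$$

If $\mathcal D(t,k)\le1$, then translation invariance, telescoping and (2.2) give, for $s\le t$ and $[\xi]\le k$,

$$|\nabla_zU_s(\xi,y)|\le Cq_s(y-z),\qquad U_s(\xi,y)\le Ck\langle s\rangle^{1-d/2}.\tag{4.2}$$

**LEMMA 4.1.** *There is a constant $C_1$ with the following property. Suppose $\mathcal D(t,k)\le\eta\le1$, and put*

$$k'=k-C_1\big(\eta k+\sqrt{k\log N}\big).\tag{4.3}$$

*If $[\xi]\le k'$ and $\xi_0\subset\xi\cup\{0\}$, then $P(\sup_{s\le t}[\xi_s]>k)\le N^{-6d}$.*

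PROOF. Let $S=\inf\{s:[\xi_s]>k\}$. For $v\le t$ and $\phi\in\Phi$, consider the martingale

$$M_s=U_{v-s\wedge S}(\xi_{s\wedge S},\phi),\qquad s\le v.$$

We have $[\xi_0]\le k'+C\le k$ if $C_1$ is large. The functions $p_v*\phi$ and $q_v*\phi$ are positive combinations of translates of $\phi$, of total weight $1$ and at most $C$, respectively. Telescoping therefore gives, for large $C_1$,

$$M_0\le\xi_0(p_v*\phi)+\eta\,\xi_0(q_v*\phi)\le(1+C\eta)[\xi_0]\le k-1-\tfrac12C_1\sqrt{k\log N}.$$

Let $\phi=\phi_{r,w}$. By (4.2), a flip at $z$ at time $s\le S$ changes $M$ by at most $C\langle r\rangle^{d/2-1}q_{r+v-s}(z-w)\le C$. Since $c(z,\xi)\le C\,1_\Lambda*\xi(z)$, (2.2) yields

$$\langle M\rangle_v\le C\langle r\rangle^{d-2}\int_0^\infty\langle r+s\rangle^{-d/2}\,k\langle r+s\rangle^{1-d/2}ds\le Ck.$$

For $\phi=1/N$ the jumps are at most $C/N$ and occur at total rate at most $CkN$, so the same bounds hold.

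A martingale with jumps at most $b$ and square function at most $V$ satisfies $P(\sup_s(M_s-M_0)\ge\lambda)\le\exp(-\lambda^2/(2V+2b\lambda))$; see Lemma 2.1 of [16]. As $k\ge\log N$, we get

$$P\Big(\sup_{s\le v}M_s\ge k-1\Big)\le N^{-C_1/C}.\tag{4.4}$$

Suppose $S\le t$. Let $v$ be the first point of $(N^{-4}\mathbb Z\cap[0,t])\cup\{t\}$ with $v\ge S$, and choose $\phi\in\Phi$ with $\xi_S(\phi)>k$. Since $|\xi_S|\le N^2+1$, the process started from $\xi_S$ has no flip in time $v-S$ with probability at least $1-CN^{-2}$. Hence the martingale for this pair $(v,\phi)$ has $M_S\ge k-1$.

By Lemma 2.2, outside an event of probability at most $e^{-N}$, the set $\xi_S$ lies within distance $N^2$ of $\xi_0$. In that case $\xi_S(\phi_{r,w})\le1$ whenever $w$ is farther than $2N^2$ from $\xi_0$, because $p_r\le Cq_r$. So only a deterministic set of at most $CN^{2d+8}$ pairs $(v,\phi)$ need be considered. Sum (4.4) over them and take $C_1$ large. $\square$

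For the coupled processes, let $S$ be the first time that $[\xi^+_s]>k$ or $[\xi_s^-]>k$. Under the hypotheses of Lemma 4.1, and for $s\le N$,

$$P(S\le t)\le2N^{-6d}\le\varepsilon q_s(y)\qquad\text{if }|y|\le N^2.\tag{4.5}$$

For the remaining $y$, Lemma 2.2 gives

$$E\zeta^+_s(y)+E\zeta_s^-(y)+u_s(y)\le e^{-|y|/C}\le\varepsilon q_s(y)\qquad\text{if }|y|\ge N^2/2.\tag{4.6}$$

**LEMMA 4.2.** *Suppose $\mathcal D(t,k)\le\eta\le1$ and $\mathcal E(t,k)\le\eta'$, where $\varepsilon\le\eta'\le1$. If $[\xi]\le k'$, $s,s'\le t$ and $s+s'\le N$, then*

$$\|\nabla_0U_{s+s'}(\xi,\cdot)-u_s*u_{s'}\|_{s+s'}\le C\eta'.$$

PROOF. For $|y|>N^2$ both terms are at most $C\varepsilon q_{s+s'}(y)$, by (4.6) and $m_s,m_{s'}\le C$. Let $|y|\le N^2$. By the Markov property,

$$\nabla_0U_{s+s'}(\xi,y)=E\big(U_{s'}(\xi^+_s,y)-U_{s'}(\xi_s^-,y)\big).$$

Pass from $\xi_s^-$ to $\xi_s^+$ by removing the sites of $\zeta^-_s$ one at a time and then adding those of $\zeta^+_s$. On $\{S>s\}$ every intermediate configuration has $[\,\cdot\,]\le k$. Hence, on that event,

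$$\big|U_{s'}(\xi^+_s,y)-U_{s'}(\xi^-_s,y)-(\zeta^+_s-\zeta^-_s)*u_{s'}(y)\big|\le\eta'(\zeta_s^++\zeta_s^-)*q_{s'}(y).$$

On $\{S\le s\}$ the left side is at most $C$. Take expectations, and use (4.5), Lemma 2.1(a), and the bounds $|E(\zeta_s^+-\zeta_s^-)-u_s|\le\eta'q_s$ and $E(\zeta_s^++\zeta_s^-)\le Cq_s$. $\square$

## 5. The key lemma

The next lemma turns a small bound on $\mathcal D$ into a bound on $\mathcal E$ whose size does not depend on the first bound.

**LEMMA 5.1.** *There are constants $c_1\in(0,1)$ and $C_2\ge1$ such that, if $\mathcal D(t,k)\le\eta\le c_1$ and $\varepsilon kg(t)\le c_1$, then*

$$\mathcal E(t,k')\le C_2\,\varepsilon kg(t),$$

*where $k'$ is given by* (4.3).

PROOF. Let $[\xi]\le k'$, and let $S$ be as in (4.5). Before time $S$ each color satisfies $[\zeta^i]\le k$, so (4.2) applies to it. Let $\mathcal C_s$ be the set of contact sites at time $s$, and put

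$$\nu_s(z)=P(z\in\mathcal C_s,\ s<S).$$

Let $\hat\Omega$ be the generator of the coupled process. A color evolves autonomously except at marks on contact sites. So for a function $F$ of one color,

$$\big|\hat\Omega(F(\zeta^i))-(\Omega F)(\zeta^i)\big|\le C\varepsilon\sum_{z\in\mathcal C}|\nabla_zF(\zeta^i)|.\tag{5.1}$$

*Step 1.* We claim that

$$\nu_s(w)\le Ck\langle s\rangle^{1-d/2}q_s(w)\qquad(s\le t).\tag{5.2}$$

Fix colors $i\ne j$ and sites $y,y'\in w+\Lambda$. Let $F=U_r(\cdot,y)$ and $G=U_r(\cdot,y')$. An event at $z$ can change both colors only if $z$ is a contact site. Since the colors are disjoint, it must then move $z$ from one of them to the other. The product of the increments of $F(\zeta^i)$ and $G(\zeta^j)$ is therefore

$$-\nabla_zF(\zeta^i)\,\nabla_zG(\zeta^j)\le C\eta\,q_r(y-z)q_r(y'-z).\tag{5.3}$$

Here we used $\mathcal D(t,k)\le\eta$ and discarded the leading term $-p_r(y-z)p_r(y'-z)\le0$.

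The backward equation, (5.1), (5.3) and (4.2) now show that, before time $S$,

$$(\hat\Omega-\partial_r)\big(U_r(\zeta^i,y)U_r(\zeta^j,y')\big)\le C\big(\varepsilon k\langle r\rangle^{1-d/2}+\eta\langle r\rangle^{-d/2}\big)\sum_{z\in\mathcal C}q_r(w-z).$$

Apply Dynkin's formula to the nonnegative process $U_{s-v}(\zeta_v^i,y)U_{s-v}(\zeta_v^j,y')$ for $0\le v\le s\wedge S$. On $\{S>s\}$ its final value is $1\{y\in\zeta_s^i,\ y'\in\zeta_s^j\}$. Its initial value is at most $Ck\langle s\rangle^{1-d/2}q_s(w)$, because $\zeta_0^+=\{0\}$ and $\zeta_0^-=\varnothing$. Summing over $i,j,y,y'$ gives

$$\nu_s(w)\le Ck\langle s\rangle^{1-d/2}q_s(w)+C\int_0^s\big(\varepsilon k\langle r\rangle^{1-d/2}+\eta\langle r\rangle^{-d/2}\big)\,q_r*\nu_{s-r}(w)\,dr.$$

Let $Z=\sup_{s\le t}\langle s\rangle^{d/2-1}\|\nu_s\|_s$. This is finite by Lemma 2.2, since $\mathcal C_s\subset I_s(0)+\Lambda$. By Lemma 2.1(a) and (2.1),

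$$Z\le Ck+C(\varepsilon kg(t)+\eta)Z.$$

For small $c_1$ this proves (5.2).

*Step 2.* Apply Dynkin's formula to $U_{s-v}(\zeta^\pm_v,y)$, stopped at $S$. Since $0\le U\le1$, (5.1), (4.2) and (5.2) give

$$\begin{aligned}|E\zeta^\pm_s(y)-U_s(\zeta_0^\pm,y)|&\le C\varepsilon\int_0^sq_{s-v}*\nu_v(y)\,dv+P(S\le s)\\ &\le C\varepsilon kg(s)q_s(y)+P(S\le s).\end{aligned}$$

Here $U_s(\zeta_0^+,y)=u_s(y)$ and $U_s(\zeta_0^-,y)=0$. Use (4.5) for $|y|\le N^2$, and (4.6) for the other $y$. $\square$

## 6. Proof of Proposition 3.1

We first show that an approximate convolution semigroup stays close to $p_t$. The argument is a form of the renormalization proof of the central limit theorem; compare [1].

**LEMMA 6.1.** *There are constants $c_2>0$ and $C$ with the following property. Suppose $\lambda\ge\varepsilon$, $\lambda g_1(t)\le c_2$, $\mu(t)\le1$, $\sup_{s\le t}\|u_s-p_s\|_s\le1$ and*

$$\|u_{s+s'}-u_s*u_{s'}\|_{s+s'}\le\lambda g(s+s')\qquad(s+s'\le t).\tag{6.1}$$

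*Then for $s\le t$,*

$$\|u_s-m_sp_s\|_s\le C\lambda g_1(s),\tag{6.2}$$

$$|\log m_s-(s/t)\log m_t|\le C\lambda g(t),\qquad\mu(s)\le2(s/t)\mu(t)+C\lambda g(s).\tag{6.3}$$

PROOF. Summing (6.1) over space gives

$$|\log m_{s+s'}-\log m_s-\log m_{s'}|\le C\lambda g(s+s').$$

Thus $\mu(s)\le\frac12\mu(2s)+C\lambda g(2s)$. Iterate this until $2^ns\in(t/2,t]$, using $g(2^is)\le C2^{i/2}g(s)$. This gives the second bound in (6.3).

For the first, let $f(s)=\log m_s-(s/t)\log m_t$ and $f^*=\sup_{s\le t}|f(s)|$. For $s\le t/2$ we have $|f(s)|\le f^*/2+C\lambda g(t)$. Since $f(t)=0$, we also have $|f(s)+f(t-s)|\le C\lambda g(t)$. Hence $f^*\le f^*/2+C\lambda g(t)$, as required.

Put $\pi_s=u_s/m_s$, $r_s=\pi_s-p_s$ and $b_s=\|r_s\|_s$. The function $r_s$ is even and has sum zero. Let $V_s$ be the matrix $\sum_xxx^{\mathsf T}r_s(x)$. Fix an integer $M\ge2$, and write $C_M$ for constants that depend on it. By Lemma 2.3, $b_s\le C_M\lambda$ for $s\le M$, provided $c_2\le1/M$.

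Now let $1\le s\le t/M$. Normalizing and iterating (6.1) gives

$$\|\pi_{Ms}-\pi_s^{*M}\|_{Ms}\le C_M\lambda g(Ms).\tag{6.4}$$

Covariances add under convolution, so $|V_{Ms}/(Ms)-V_s/s|\le C_M\lambda g(Ms)$. Summing over scales,

$$|V_s|\le C_M\lambda\,s\,g_1(s).\tag{6.5}$$

Let $v=(M-1)s$. If $b_s\le1$, the binomial expansion and Lemma 2.1(a) give

$$\|\pi_s^{*M}-p_{Ms}-Mp_v*r_s\|_{Ms}\le C_Mb_s^2.\tag{6.6}$$

Let $Q_y(x)$ be the Taylor polynomial of degree two of $x\mapsto p_v(y-x)$ at $0$. By Lemma 2.1(b),

$$|p_v(y-x)-Q_y(x)|\le C|x|^3\langle v\rangle^{-3/2}q_v(y)+p_v(y-x)1\{|x|^2>\langle v\rangle\}.$$

When $Q_y$ is summed against $r_s$, the constant and linear terms vanish. The quadratic term is at most $C|V_s|\langle v\rangle^{-1}q_v(y)$. The first remainder contributes at most $CM^{-3/2}b_sq_v(y)$. The second contributes at most $CM^{-2}b_sq_{2v}(y)$, because $q_s(x)\le CM^{-2}q_v(x)$ when $|x|^2>\langle v\rangle$. Both $q_v$ and $q_{2v}$ are at most $Cq_{Ms}$. With (6.4)–(6.6), we conclude that

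$$b_{Ms}\le CM^{-1/2}b_s+C_Mb_s^2+C_M\lambda g_1(Ms).$$

Choose $M$ with $CM^{-1/2}\le1/4$, and then choose $c_2$ small. Induction over the intervals $(M^i,M^{i+1}]$ gives $b_s\le2C_M\lambda g_1(s)$ for all $s\le t$. This proves (6.2). $\square$

PROOF OF PROPOSITION 3.1. Let $n\ge0$ be the least integer with $2^{-n}T<2$, so that $n\le2\log N$. For $0\le j\le n$ define

$$T_j=2^{j-n}T,\qquad\eta_j=C_3\big(\mu(T_j)+\varepsilon Kg_1(T_j)\big),$$

$$k_0=2K,\qquad k_{j+1}=k_j-C_4\big(\eta_jK+\sqrt{K\log N}\big).$$

The constants $C_3\ge2C_2$ and $C_4$ are chosen below, and $c_0$ is chosen last. Constants called $C$ depend on none of these three. By (3.1), $\eta_j\le CC_3c_0$ and $\varepsilon Kg_1(N)\le Cc_0$. So the smallness conditions in the preceding lemmas will hold when $c_0$ is small. We prove by induction that

$$k_j\ge K,\qquad\mathcal E(T_j,k_j)\le2C_2\varepsilon Kg(T_j),\qquad\mathcal D(T_j,k_j)\le\eta_j.\tag{6.7}$$

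For $j=0$ this follows from Lemma 2.3, since $K$ is large.

We first record a consequence. Suppose that for all $i\le j$ the first two statements in (6.7) hold, and that $\mathcal D(T_i,k_i)\le1/(4C_1)$. The level (4.3) is then positive, so Lemma 4.2 applies with $\xi=\varnothing$. Use it with the least $i$ such that $s+s'\le T_i$. This gives (6.1) up to time $T_j$, with $\lambda=C\varepsilon K$. Hence

$$\text{(6.2) and (6.3) hold with }t=T_j\text{ and }\lambda=C\varepsilon K.\tag{6.8}$$

Now assume (6.7) up to some index $j<n$.

*Step 1.* By (6.8), $\sum_{i\le j}\mu(T_i)\le4c_0+C\varepsilon Kg_1(N)$. Also $\sum_{i\le j}g_1(T_i)\le C\Gamma(N)$. Thus $\sum_{i\le j}\eta_i\le CC_3c_0$. Moreover $n\sqrt{K\log N}\le2\sqrt{c_0}\,K$ by (3.1). It follows that $k_{j+1}\ge K$ if $c_0$ is small.

*Step 2.* By (4.1) and Lemma 2.1(a), $\|u_s*u_s-p_{2s}\|_{2s}\le C\eta_j$ for $s\le T_j$. Lemma 4.2 then gives

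$$\mathcal D(T_{j+1},k_j')\le C\eta_j,\qquad k_j'=k_j-C_1\big(\eta_jk_j+\sqrt{k_j\log N}\big).$$

Apply Lemma 5.1 at time $T_{j+1}$ and level $k_j'$. The two reductions of level total at most $C(\eta_jK+\sqrt{K\log N})$. Taking $C_4$ to be this constant $C$, we obtain

$$\mathcal E(T_{j+1},k_{j+1})\le2C_2\varepsilon Kg(T_{j+1}).$$

*Step 3.* Since $\mathcal D(T_{j+1},k_{j+1})\le C\eta_j\le1/(4C_1)$, (6.8) now holds with $j+1$ in place of $j$. By (4.1) and (6.2),

$$\mathcal D(T_{j+1},k_{j+1})\le C\big(\mu(T_{j+1})+\varepsilon Kg_1(T_{j+1})\big).$$

Taking $C_3$ at least as large as this constant completes the induction.

Part (a) follows from (6.2) and the bound on $\mathcal E(T_j,k_j)$, with $j$ least such that $t\le T_j$. Part (c) is (6.3) at time $T$. Part (b) is Lemma 4.1 with $k=K$ and $\eta=\eta_n$, since $k'\ge K/2$ when $c_0$ is small. $\square$

## 7. Computation of the drift

Assume (3.1), and start the process from $\{0\}$. For a nonempty finite set $A$, let

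$$\rho_t(A)=\sum_wP(w+A\subset\xi_t).$$

Put $\omega_K=K\log N,\ \log K,\ 1$ for $d=3$, $d=4$, $d\ge5$, respectively, and let

$$\mathcal I=g(T)/T+\varepsilon\omega_K.$$

**LEMMA 7.1.** *For $t\le T$ and $|A|\le|\Lambda|$,*

$$|\rho_t(A)-\sigma(A)m_t|\le C\big(\mathcal I+\langle t\rangle^{1-d/2}\big).\tag{7.1}$$

*Consequently, for $t\le T$,*

$$|\log m_t-\Theta(c)t|\le C\big(\varepsilon g(T)+T\varepsilon^2\omega_K\big).\tag{7.2}$$

PROOF. *Step 1.* Let $\eta(r)=r/T+\varepsilon\min(r,Kg_1(r))$, which is bounded on $[0,T]$. Proposition 3.1(a), (c) and Lemma 2.3 give

$$\|\nabla_0U_r(\xi,\cdot)-p_r\|_r\le C\eta(r)\qquad(r\le T,\ [\xi]\le K).\tag{7.3}$$

By telescoping, for the same $r$ and $\xi$,

$$|U_r(\xi,y)-p_r*\xi(y)|\le C\eta(r),\qquad\big|E_\xi|\xi_r|-|\xi|\big|\le C\eta(r)|\xi|.\tag{7.4}$$

We also have

$$\int_0^T\eta(r)\langle r\rangle^{-d/2}dr\le C\mathcal I.\tag{7.5}$$

To see this, bound the minimum by $Kg_1(r)$ if $d=3$, and by $r$ if $d\ge5$. If $d=4$, split the integral at $r=K^2$.

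Dense configurations are negligible. Indeed, Proposition 3.1(b), Lemma 2.2 and the Cauchy–Schwarz inequality give, for $r,s\le T$ and all $\xi$,

$$E\Big(|\xi_s|;\ \sup_{v\le T}[\xi_v]>K\Big)\le CN^{-2d},\qquad\sum_y|\nabla_zU_r(\xi,y)|\le CN^d.\tag{7.6}$$

In particular, (7.4) and the Markov property at time $t-r$ imply

$$|m_t-m_{t-r}|\le C(\eta(r)+N^{-2}).\tag{7.7}$$

*Step 2.* For $\mathbf x=(x_1,\dots,x_n)$ with $n\ge2$, let $\rho_t(\mathbf x)=\rho_t(\{x_1,\dots,x_n\})$. The coordinates need not be distinct. Apply Dynkin's formula to the product of the martingales $U_{t-s}(\xi_s,x_i+w)$, and sum over $w$. This gives

$$\rho_t(\mathbf x)=\sum_w\prod_iu_t(x_i+w)+\int_0^tE\Psi_{t-s}(\xi_s,\mathbf x)\,ds,$$

where, with $B$ ranging over subsets of $\{1,\dots,n\}$,

$$\Psi_r(\xi,\mathbf x)=\sum_{w,z}c(z,\xi)\sum_{|B|\ge2}(1-2\xi(z))^{|B|}\prod_{i\in B}\nabla_zU_r(\xi,x_i+w)\prod_{i\notin B}U_r(\xi,x_i+w).$$

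The first term in $\rho_t(\mathbf x)$ is $O(\langle t\rangle^{-d/2})$.

Define $\tilde\Psi_r$ by replacing $U_r(\xi,y)$ with $p_r*\xi(y)$ and $\nabla_zU_r(\xi,y)$ with $p_r(y-z)$. Let $\tilde\rho_t(\mathbf x)=\int_0^tE\tilde\Psi_{t-s}(\xi_s,\mathbf x)\,ds$. Each product contains at least two factors bounded by translates of $Cq_r$. So (7.3) and (7.4) give

$$|\Psi_r-\tilde\Psi_r|\le C\eta(r)\langle r\rangle^{-d/2}|\xi|\qquad\text{if }[\xi]\le K.$$

By (7.6), the other configurations contribute $O(N^{1-d})$ to the time integral. Since $\mathcal I\ge1/N$, (7.5) yields

$$|\rho_t(\mathbf x)-\tilde\rho_t(\mathbf x)|\le C\big(\mathcal I+\langle t\rangle^{-d/2}\big)\qquad\text{for all }\mathbf x.\tag{7.8}$$

*Step 3.* Let $\mathbf W$ consist of $n$ independent walks started from $\mathbf x$, and let $\tau_1$ be their first collision time. From the definition, $\tilde\Psi_r(\xi,\mathbf x)=E\tilde\Psi_0(\xi,\mathbf W_r)$. Moreover $\tilde\Psi_0(\xi,\mathbf y)=0$ when the coordinates of $\mathbf y$ are distinct. The strong Markov property therefore gives

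$$\tilde\rho_t(\mathbf x)=E\big(\tilde\rho_{t-\tau_1}(\mathbf W_{\tau_1});\ \tau_1\le t\big).$$

Suppose $\mathbf x$ lists the elements of a set $A$ with $|A|=n$. Let $A'$ be the set of coordinates of $\mathbf W_{\tau_1}$, so that $|A'|=n-1$. Collisions occur at rate $2\sum_{i<j}p(W^i_r-W^j_r)$. Hence $\tau_1$ has a density on $(0,\infty)$ bounded by $C\langle r\rangle^{-d/2}$, uniformly in $A$. By (7.8) and (2.1),

$$\rho_t(A)=E\big(\rho_{t-\tau_1}(A');\ \tau_1\le t\big)+O\big(\mathcal I+\langle t\rangle^{1-d/2}\big).$$

We prove (7.1) by induction on $n$; it is trivial for $n=1$. Each of the next three changes costs $O(\mathcal I+\langle t\rangle^{1-d/2})$. By the induction hypothesis and (2.1), replace $\rho_{t-\tau_1}(A')$ by $\sigma(A')m_{t-\tau_1}$. By (7.7) and (7.5), replace $m_{t-\tau_1}$ by $m_t$. By the density bound, replace $\{\tau_1\le t\}$ by $\{\tau_1<\infty\}$. Since $\sigma(A)=E(\sigma(A');\tau_1<\infty)$, (7.1) follows.

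The voter part of the dynamics preserves the mean mass. Thus $dm_t/dt=\sum_Aa(A)\rho_t(A)$. Dividing by $m_t$ and integrating gives (7.2). $\square$

PROOF OF PROPOSITION 1.4. We may assume $\varepsilon_N\ge1/N$. Take $K=c_0^{-1}(\log N)^3$, so that $\omega_K=O(\omega(N))$.

(a) Choose $t_0\in(0,1]$ with $|\theta|t_0<c_0$. Let $T$ be the minimum of $Nt_0$ and the first time at which $|\log m_t|=c_0$. Then (3.1) holds for large $N$, and the right side of (7.2) tends to zero. It follows that $T=Nt_0$ for large $N$, and that (H3) holds.

(b) Decrease $t_0$ so that $t_0\le1$ and $(|\theta|+|\theta'|)t_0<c_0$. Use bars for objects associated with $\bar c_N$. Let $T$ be the minimum of $Nt_0$ and the first time at which $|\log\bar m_t|=c_0$. Both processes satisfy (3.1) for large $N$. Dynkin's formula for $U_{t-s}(\bar\xi_s,\mathbf 1)$ gives

$$\bar m_t-m_t=\int_0^tE\sum_z(\bar h-h)(z,\bar\xi_s)\,\nabla_zU_{t-s}(\bar\xi_s,\mathbf 1)\,ds.$$

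Here $\sum_z|(\bar h-h)(z,\xi)|=O(|\xi|/N)$. By Proposition 3.1(a), the last factor is $m_{t-s}+o(1)$ when $[\bar\xi_s]\le K$. The other configurations are negligible by (7.6). Applying (7.1) to $\bar\xi$, we get

$$\bar m_t=m_t+\frac{\theta'}N\int_0^tm_{t-s}\bar m_s\,ds+o(1)$$

uniformly in $t\le T$. The equation $f(t)=e^{\theta t}+\theta'\int_0^te^{\theta(t-s)}f(s)\,ds$ has the solution $e^{(\theta+\theta')t}$. By Gronwall's lemma, $\bar m_t=e^{(\theta+\theta')t/N}+o(1)$ uniformly in $t\le T$. Again $T=Nt_0$ for large $N$, and the result follows. $\square$

PROOF OF PROPOSITION 1.5. Set $\alpha_*(1)=1$; for the voter model $m_t\equiv1$. For $\alpha\ne1$ near $1$, put $\varepsilon=|\alpha-1|/p_{\min}$. Let $N_*$ be the largest integer with $\varepsilon\Gamma(N_*)(\log N_*)^3\le c_0^2$, and let $K=c_0^{-1}(\log N_*)^3$.

For $a\in[1-\varepsilon,1+\varepsilon]$, consider $LV(\alpha,a)$. Let $T(a)\in(0,N_*]$ be the unique solution of

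$$\mu(T)+c_0T/N_*=c_0.\tag{7.9}$$

Then (3.1) holds with $N_*$ in place of $N$. The mean $m_t$ is jointly continuous in $(t,a)$, because the rates are continuous in $a$ and the mass is dominated by a fixed linear birth process. The left side of (7.9) is strictly increasing in $T$. Hence $T(a)$ and $m_{T(a)}$ are continuous in $a$.

The drift of $|\xi_t|$ is

$$(\alpha-1)\sum_x(1-\xi(x))f_1^2-(a-1)\sum_x\xi(x)f_0^2.$$

Both sums lie between $p_{\min}Z$ and $Z$, where $Z=\sum_x\xi(x)f_0=\sum_x(1-\xi(x))f_1$. So the drift is nonnegative for $a=1-\varepsilon$ and nonpositive for $a=1+\varepsilon$. By the intermediate value theorem there is an $a$ with $m_{T(a)}=1$. Call the least such value $\alpha_*(\alpha)$.

For this value, Proposition 3.1(c) gives

$$\mu(T)\le C\varepsilon Kg(N_*)\le C(\log N_*)^{-2},$$

which tends to zero as $\alpha\to1$. By (7.9), $T\ge N_*/2$. Now (7.2) at $t=T$ gives

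$$|\Theta|\le C\big(\varepsilon g(N_*)/N_*+\varepsilon^2\log K\big)\le C\varepsilon^2\log(1/\varepsilon).$$

Since $\Theta=\beta(\alpha-1)-\delta(\alpha_*(\alpha)-1)$ and $\delta>0$, this is (1.3).

Finally, suppose $|\alpha^N-1|\Gamma(N)(\log N)^3\to0$. For large $N$, the value of $N_*$ associated with $\alpha^N\ne1$ is at least $2N$. Hence $\mu(N)\le\mu(T)\to0$, which is (H3) with $\theta=0$. $\square$

PROOF OF PROPOSITION 1.7. Put $\lambda=1/(N\varepsilon_N)$, so that $\lambda\to0$ and $\varepsilon_N\le\lambda$ for large $N$. Let $p'=(1-\lambda)p+\lambda\,p*p$. Define $c_N$ by adding to the voter rates for $p'$ the rates

$$\varepsilon_N\big((1-\xi(x))f_1(x,\xi)+\gamma_e\,\xi(x)\big),\tag{7.10}$$

where $f_1$ and $\gamma_e$ are those of $p$.

As a perturbation of the voter model for $p$, $c_N$ has size at most $2\lambda$. The change of kernel adds to $h$ a linear function whose coefficients sum to zero. The term (7.10) adds $\varepsilon_N(\gamma_e-\gamma_e)$ to $\Theta$. So $\Theta(c_N)=0$.

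As a perturbation of the voter model for $p'$, $c_N$ has size at most $\varepsilon_N$. The corresponding value of (1.4) is $\Theta'=\varepsilon_N(\gamma'-\gamma_e)$, where $\gamma'=\sum_ep(e)P'(\tau(0,e)=\infty)$ and $P'$ refers to $p'$-walks. If $G'$ is their Green function, then $P'(\tau(0,e)<\infty)=G'(e)/G'(0)$. Also $1-\hat p'=(1-\hat p)(1+\lambda\hat p)$. With normalized integrals over $[-\pi,\pi]^d$, we have $\int\hat p=0$ and $\int(1-\hat p)^{-1}=1/\gamma_e$. Therefore

$$\gamma'=\frac{\int(1+\lambda\hat p)^{-1}}{\int(1-\hat p)^{-1}(1+\lambda\hat p)^{-1}}=\gamma_e+\lambda\gamma_e(1-\gamma_e)+O(\lambda^2),$$

and $N\Theta'\to\gamma_e(1-\gamma_e)$.

It remains to check that the proof of Corollary 1.6 applies with the kernels $p'$, which depend on $N$. Its constants depend on the kernel only through $\Lambda$, Lemma 2.1 and the ratio $\kappa/\varepsilon$ in (2.3). Lemma 2.1 holds uniformly, because $1-\hat p'\ge(1-\hat p)/2$. Since (7.10) is nonnegative, (2.3) holds with $\kappa=\varepsilon_N$. The mass of $p'$ at $0$ only produces arrows that do nothing. In Section 3 the limiting parameters are unchanged. Indeed, $p'$ has covariance $(1+\lambda)\sigma^2I$, and

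$$\sum_ep'(e)P'(\tau(0,e)>R)=\gamma'+O(\lambda+R^{1-d/2})\to\gamma_e.$$

Thus $P_N$ converges to super-Brownian motion with branching rate $2\gamma_e$, diffusion coefficient $\sigma^2$ and drift $\gamma_e(1-\gamma_e)$. $\square$
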